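\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\Db{\bar{D}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Li-Yau-Hamilton estimates for forms]{Li-Yau-Hamilton estimates of all orders for differential forms on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Li-Yau-Hamilton estimate for the Hodge heat equation on forms of all degrees, on any complete Riemannian manifold with nonnegative curvature operator. Positivity is taken in the Clifford algebra, so no complex structure is needed. The estimate is the first of an infinite sequence given by one generating function. For functions and closed $1$-forms the whole sequence holds under nonnegative Ricci curvature, which extends the Li-Yau inequality to every order. We deduce monotonicity formulae for the heat traces on forms, and we prove a version coupled with the Ricci flow.
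\end{abstract}
\maketitle

\section{Introduction}

This paper concerns differential Harnack estimates for the heat equation of the Hodge Laplacian $\Delta_d=d\delta+\delta d$,
\begin{equation}\label{heat}
\left(\frac{\p}{\p t}+\Delta_d\right)\phi=0 .
\end{equation}
In degree zero, Li and Yau \cite{LY} proved that a positive solution $u$ on a complete manifold $M^n$ with $\Ric\ge 0$ satisfies
\begin{equation}\label{LY}
u_t+2\langle\nabla u,V\rangle+|V|^2u+\frac{n}{2t}u\ge0
\end{equation}
for every vector $V$. Hamilton found matrix estimates of the same kind for the heat equation \cite{H2} and for the Ricci flow \cite{H1}. Such inequalities are now called Li-Yau-Hamilton (LYH) estimates. Along the Ricci flow, further estimates involving symmetric $2$-tensors or forms of low degree are due to Chow and Hamilton \cite{CH} and to Chow and Knopf \cite{CK}.

For (\ref{heat}) in higher degree on a fixed manifold, the sharp estimates that we know of all use a K\"ahler structure. After the work of Cao and Ni \cite{CN} on functions and of Ni \cite{N} on $(1,1)$-forms, Ni and Niu \cite{NN} raised the question of LYH estimates for the Hodge Laplacian as a system, and proved them for positive $(p,p)$-forms. There the complex structure supplies both the notion of positivity and the operators in the estimate. Our purpose is to treat the question on Riemannian manifolds, for forms of all degrees.

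Give $\A=\wedge^*T^*M\otimes\C$ the Clifford product, so that $e_ie_j+e_je_i=2\delta_{ij}$ and $e_i^*=e_i$ for an orthonormal frame. Each fiber is a $C^*$-algebra, whose norm we write $\|\cdot\|$. A form $\phi=\sum_p\phi_p$ of mixed degree is {\it nonnegative} if it is so in this algebra. For example, let $u$ be a real function and $\omega$ a real $p$-form. Then the two forms $u\pm(\sqrt{-1})^{p(p-1)/2}\omega$ are both nonnegative exactly when $\|\omega\|\le u$. Following work of Davies and Rothaus \cite{DR}, Cipriani and Sauvageot \cite{CS} showed that the semigroup of (\ref{heat}) is completely Markovian on this algebra if and only if the curvature operator $\Rm$ is nonnegative. So $\Rm\ge0$ is the natural hypothesis.

For a tangent vector $V$ at $x$, extended so that $\nabla V(x)=0$, put
$$d_V=d+V\wedge,\qquad \delta_V=\delta-\iota_V .$$

\begin{theorem}\label{thm1}
Let $(M^n,g)$ be complete with $\Rm\ge0$, and let $\phi$ be a nonnegative solution of (\ref{heat}) on $M\times(0,T)$. Then for every tangent vector $V$,
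\begin{equation}\label{main}
Q(\phi,V)\doteqdot\sum_{p=0}^n(-1)^p\left(d_V\delta_V-\delta_Vd_V+\frac{n-2p}{2t}\right)\phi_p\ \ge\ 0 .
\end{equation}
If $Q(\phi,V)=0$ at a point where $\phi\neq0$, then $(M,g)$ is isometric to $\R^n$.
\end{theorem}

No upper bound on the curvature and no growth condition on $\phi$ are assumed. The degree zero part of (\ref{main}) is (\ref{LY}). On $\R^n$, equality holds in all degrees for the heat kernel times any constant nonnegative form. By the example above, the theorem applies to any $p$-form solution dominated by a scalar solution (Corollary \ref{cor-dom}). For coclosed forms with only even degrees, the estimate sharpens to one of the same shape as that of Li and Yau (Corollary \ref{cor-cocl}):
$$
\frac{\p\phi}{\p t}+\sum_p\frac{n-2p}{2t}\,\phi_p\ \ge\ d\phi\cdot\phi^{-1}\cdot d\phi .
$$

Theorem \ref{thm1} is the first step of a hierarchy. Define
$$
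D\phi=e_i\cdot\nabla_i\phi,\qquad \Db\phi=\nabla_i\phi\cdot e_i,\qquad \Lambda\phi=e_i\cdot\phi\cdot e_i ,
$$
with repeated indices summed. With formal variables $a,b$, define forms $\Psi_{jk}$ by
\begin{equation}\label{gen}
\sum_{j,k\ge0}\Psi_{jk}\,a^jb^k=\exp\left(2t\,(aD+b\Db+ab\Lambda)\right)\phi .
\end{equation}
Thus $\Psi_{jk}$ is obtained by applying to $\phi(\cdot,t)$ a universal differential operator of order $j+k$, built from $d$ and $\delta$.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, the matrix $(\Psi_{jk})_{0\le j,k\le N}$ is nonnegative for every $N$. The same holds for nonnegative solutions with values in $\A\otimes M_r(\C)$.
\end{theorem}

The case $N=1$ contains (\ref{main}). In low degree the whole hierarchy needs only the hypothesis of Li and Yau.

\begin{theorem}\label{thm3}
Let $(M^n,g)$ be complete with $\Ric\ge0$. Let $u$ be a function and $\alpha$ a closed real $1$-form, both solving (\ref{heat}) on $M\times(0,T)$, with $|\alpha|\le u$. Then for $\phi=u+\alpha$ the matrix $(\Psi_{jk})_{0\le j,k\le N}$ is nonnegative for every $N$.
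\end{theorem}

For $\alpha=0$ this is a Li-Yau inequality of every order, and (\ref{gen}) can be summed explicitly. The case $N=2$ gives, for every positive solution,
\begin{equation}\label{second}
(\log u)_{tt}+\frac{2(n+2)}{3t}(\log u)_t+\frac{n^2}{2t^2}\ge0 .
\end{equation}

On a closed manifold (\ref{LY}) implies that $t^{n/2}$ times the heat trace on functions is nondecreasing. Theorem \ref{thm2} gives such a formula for each Lipschitz-Killing curvature
$$
L_k=2^{-k}\,\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}\,R_{i_1i_2j_1j_2}\cdots R_{i_{2k-1}i_{2k}j_{2k-1}j_{2k}} .
$$
Here $L_0=1$ and $L_1=R$ is the scalar curvature. Let $\Theta_p(t)$ be the trace of $e^{-t\Delta_d}$ on $p$-forms. If $M$ is oriented then $\Theta_p=\Theta_{n-p}$, so there are unique functions $\gamma_k(t)$ with
\begin{equation}\label{gamma}
\sum_{p=0}^n\Theta_p(t)\,y^p=\sum_{0\le k\le n/2}\gamma_k(t)\,(-y)^k(1+y)^{n-2k}.
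\end{equation}
For instance $\gamma_0=\Theta_0$ and $\gamma_1=n\Theta_0-\Theta_1$.

\begin{theorem}\label{thm4}
Let $M^n$ be closed and oriented with $\Rm\ge0$. For every $k$ the function $t^{\frac n2-k}\gamma_k(t)$ is nonnegative and nondecreasing. Moreover
$$
t^{\frac n2-k}\gamma_k(t)\ge\frac{1}{(4\pi)^{n/2}\,k!}\int_ML_k\,d\mu ,
$$
with equality in the limit $t\to0$.
\end{theorem}

It is classical that combinations of heat traces recover $\int L_k$ as $t\to0$; see \cite{GS, Gi}. The new assertion is the monotonicity.

Finally let $g(t)$ solve the Ricci flow $\frac{\p}{\p t}g=-2\Ric$, and let $\nabla_t$ be the time derivative in an evolving orthonormal frame.

\begin{theorem}\label{thm5}
Let $g(t)$, $0\le t\le T$, be a complete Ricci flow with bounded curvature, $\Rm\ge0$ and $\Ric\le\kappa g$. Let $\phi$ be a bounded nonnegative solution of $(\nabla_t+\Delta_d)\phi=\frac R4\phi$. Then for $t>0$ and every tangent vector $V$,
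$$
Q(\phi,V)+\frac12R_{ij}\,e_i\cdot\phi\cdot e_j+\sqrt{\frac{\kappa}{8t}}\;\Lambda\phi\ \ge\ 0 .
$$
The last term can be omitted if $g(t)$ is part of a complete ancient flow with bounded nonnegative curvature operator.
\end{theorem}

These results have some limitations. On a K\"ahler manifold, \cite{NN} allows a weaker notion of positivity and a weaker curvature condition, so its theorems are not formally contained in ours (see Remark \ref{rem-K}). We do not claim that the inequalities with $N\ge2$, or the term involving $\kappa$, are sharp.

The proofs rest on one observation. Since $D$, $\Db$ and $\Lambda$ commute with $\Delta_d$, the matrix $\Psi$ solves the Hodge heat equation twisted by a non-unitary connection, and such a twist does not affect positivity. For $N=1$ this resembles the space-time connection of Chow and Chu \cite{CC}. The commutation of $\Delta_d$ with $d$ and $\delta$ is also basic in \cite{NN}, and in the stochastic derivative formulae of Driver and Thalmaier \cite{DT}.

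Section 2 contains the algebra and the maximum principle. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3, and Theorems \ref{thm3}, \ref{thm4} and \ref{thm5} in Sections 4, 5 and 6. These sections give the arguments for closed manifolds, and Section 7 extends them to the complete case. All manifolds are connected.

\section{Heat equation deformation of nonnegative forms}

We identify vectors and $1$-forms, and write $\Delta=\nabla_i\nabla_i$. Our sign convention is $\langle[\nabla_i,\nabla_j]e_l,e_k\rangle=R_{ijkl}$, so that $R_{ijij}$ is a sectional curvature. For the Clifford bundle see \cite{LM}, where the opposite sign of $e_i^2$ is used. On $p$-forms,
$$
e_i\cdot\phi=(e_i\wedge+\iota_i)\phi,\qquad \phi\cdot e_i=(-1)^p(e_i\wedge-\iota_i)\phi .
$$
The product and the involution are parallel. The algebra $\A\otimes M_r(\C)$ acts on $\A\otimes\C^r$ by left multiplication, and an element is nonnegative exactly when this operator is. A linear map of $\A$ is {\it completely positive} if, applied to each entry, it preserves nonnegativity in every $\A\otimes M_r(\C)$. Sums of maps $X\mapsto\sigma X\sigma^*$ have this property.

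Since $d=e_i\wedge\nabla_i$ and $\delta=-\iota_i\nabla_i$, on $p$-forms we have
\begin{equation}\label{ops}
D=d-\delta,\qquad \Db=(-1)^p(d+\delta),\qquad \Lambda=(-1)^p(n-2p).
\end{equation}
Hence $D^2=\Db^2=-\Delta_d$ and $D\Db=\Db D$, and all three operators commute with $\Delta_d$. Also
\begin{equation}\label{adj}
(D\phi)^*=\Db\phi^*,\qquad(\Lambda\phi)^*=\Lambda\phi^* .
\end{equation}

The curvature of $\A$ is $[\nabla_i,\nabla_j]\phi=[\Omega_{ij},\phi]$, where $\Omega_{ij}=\frac14R_{ijkl}e_ke_l=-\Omega_{ij}^*$. The formula
\begin{equation}\label{triple}
e_ie_ke_l=e_i\wedge e_k\wedge e_l+\delta_{ik}e_l-\delta_{il}e_k+\delta_{kl}e_i
\end{equation}
and the first Bianchi identity give
\begin{equation}\label{contr}
e_i\Omega_{ij}=\tfrac12R_{jl}e_l,\qquad e_ie_j\Omega_{ij}=-\tfrac12R .
\end{equation}
We use the Weitzenb\"ock formula in the following form.

\begin{lemma}\label{weitz}
Let $\K(X)=\frac18R_{ijkl}\,e_ie_j\,X\,(e_ke_l)^*$. Then $\K(1)=\frac R4$ and
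$$-\Delta_d=\Delta+\K-\frac R4 .$$
If $\Rm\ge0$, then $\K$ is completely positive and $\langle(\K-\frac R4)X,X\rangle\le0$ for all $X$.
\end{lemma}

\begin{proof}
We have $D^2\phi=\Delta\phi+\frac12e_ie_j[\Omega_{ij},\phi]$, so the first two claims follow from (\ref{contr}). If $\Rm\ge0$, write $R_{ijkl}=\sum_\nu\theta^\nu_{ij}\theta^\nu_{kl}$ with $\theta^\nu$ real and skew. Let $\sigma_\nu=\frac14\theta^\nu_{ij}e_ie_j=-\sigma_\nu^*$. Then $\K(X)=2\sum\sigma_\nu X\sigma_\nu^*$ and $\sum\sigma_\nu^2=-\frac R8$. Therefore $\K(X)-\frac R4X=\sum[\sigma_\nu,[\sigma_\nu,X]]$, whose inner product with $X$ is $-\sum|[\sigma_\nu,X]|^2$.
\end{proof}

Next we need a version of Hamilton's maximum principle. The metric is either fixed, in which case $\nabla_t=\frac{\p}{\p t}$, or a Ricci flow. For a $1$-form $A$ with values in $\A\otimes M_r(\C)$, set
$$
\Box_A\Psi=(\nabla_t-\Delta)\Psi-2A_i\nabla_i\Psi-2\nabla_i\Psi\,A_i^*-2A_i\Psi A_i^* .
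$$

\begin{lemma}\label{mp}
Let $M$ be closed. Let $\Psi$ be a self-adjoint section of $\A\otimes M_r(\C)$, continuous on $M\times[0,T]$ and smooth for $t>0$, such that
\begin{equation}\label{twisted}
\Box_A\Psi=\cP(\Psi)+B\Psi+\Psi B .
\end{equation}
Assume that $\cP$ is linear on each fiber and preserves nonnegativity, and that $B=B^*$. Assume also that $\sum\|A_i\|^2\le L$ and $\cP(1)+2B\le L$ for a constant $L$. If $\Psi\ge0$ at $t=0$, then $\Psi\ge0$ on $M\times[0,T]$.
\end{lemma}

\begin{proof}
Take a function $f>0$ with
\begin{equation}\label{barrier}
\left(\frac{\p}{\p t}-\Delta\right)f>\frac{|\nabla f|^2}{f}+7Lf ,
\end{equation}
for instance $f=e^{(7L+1)t}$. It suffices to show that $\Psi_\epsilon=\Psi+\epsilon f$ is positive definite for each $\epsilon>0$. If it is not, there are a first time $t_0>0$, a point $x_0$ and a unit vector $\xi$ with $\Psi_\epsilon\xi=0$. Extend $\xi$ so that $\nabla_i\xi=A_i^*\xi$ at $(x_0,t_0)$. There the terms containing $\nabla_t\xi$ or $\Delta\xi$ drop out, and
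$$
\langle(\Box_A\Psi_\epsilon)\xi,\xi\rangle=\left(\frac{\p}{\p t}-\Delta\right)\langle\Psi_\epsilon\xi,\xi\rangle\le0 .
$$
On the other hand,
\begin{align*}
\langle(\Box_A\Psi)\xi,\xi\rangle&=\langle\cP(\Psi_\epsilon)\xi,\xi\rangle-\epsilon f\langle(\cP(1)+2B)\xi,\xi\rangle\ge-\epsilon Lf,\\
\langle(\Box_Af)\xi,\xi\rangle&\ge\left(\frac{\p}{\p t}-\Delta\right)f-4\sqrt L\,|\nabla f|-2Lf>Lf .
\end{align*}
The last step uses (\ref{barrier}) and $4\sqrt L|\nabla f|\le|\nabla f|^2/f+4Lf$. Adding $\epsilon$ times the second line to the first gives a contradiction.
\end{proof}

Taking $A=0$, $\cP=\K$ and $B=-\frac R8$ recovers the part of \cite{CS} that we need.

\begin{proposition}\label{pos}
On a closed manifold with $\Rm\ge0$, equation (\ref{heat}) preserves the nonnegativity of sections of $\A\otimes M_r(\C)$.
\end{proposition}

\section{LYH type estimates for nonnegative forms}

Fix $N$ and let $\Psi=(\Psi_{jk})_{0\le j,k\le N}$. Let $S$ be the shift matrix, so that $(S\Psi)_{jk}=\Psi_{j-1,k}$. Entries with a negative index are zero. The next lemma holds on every Riemannian manifold.

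\begin{lemma}\label{evol}
Let $\phi=\phi^*$ solve (\ref{heat}), and let $A_i=e_iS$. Then $\Psi$ is self-adjoint and
\begin{equation}\label{evolPsi}
\Box_A\Psi=\K(\Psi)-\frac R4\Psi .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{adj}), taking adjoints in (\ref{gen}) exchanges $a$ and $b$. So $\Psi_{jk}^*=\Psi_{kj}$. Now apply $\frac{\p}{\p t}+\Delta_d$ to (\ref{gen}). Since $\Delta_d$ commutes with the exponent and $\phi$ solves (\ref{heat}), the effect is to apply $2(aD+b\Db+ab\Lambda)$ to the series. Comparing coefficients gives
$$
\left(\frac{\p}{\p t}+\Delta_d\right)\Psi_{jk}=2D\Psi_{j-1,k}+2\Db\Psi_{j,k-1}+2\Lambda\Psi_{j-1,k-1}.
$$
The right side is the $(j,k)$ entry of $2A_i\nabla_i\Psi+2\nabla_i\Psi A_i^*+2A_i\Psi A_i^*$. Lemma \ref{weitz} now gives (\ref{evolPsi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for closed $M$]
Move the origin of time to $t_1>0$, and let $t_1\to0$ at the end. We may thus assume that $\phi$ is smooth up to $t=0$. At that time $\Psi_{00}=\phi\ge0$ and all other entries vanish. Apply Lemma \ref{mp} to (\ref{evolPsi}) with $\cP=\K$, $B=-\frac R8$ and $L=n$.
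\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, given Theorem \ref{thm2}]
From (\ref{gen}) we read off $\Psi_{10}=2tD\phi$, $\Psi_{01}=2t\Db\phi$ and $\Psi_{11}=4t^2D\Db\phi+2t\Lambda\phi$. So the case $N=1$ says that
\begin{equation}\label{matrix}
\begin{pmatrix}\phi&\Db\phi\\ D\phi&D\Db\phi+\frac1{2t}\Lambda\phi\end{pmatrix}\ge0 .
\end{equation}
Multiplying by the row $(V,1)$ on the left and by its adjoint on the right, we get
\begin{equation}\label{QV}
D\Db\phi+V\cdot\Db\phi+D\phi\cdot V+V\cdot\phi\cdot V+\frac1{2t}\Lambda\phi\ge0 .
\end{equation}
On $p$-forms, $D\phi+V\cdot\phi=(d_V-\delta_V)\phi$ and $\Db\phi+\phi\cdot V=(-1)^p(d_V+\delta_V)\phi$. At a point where $\nabla V=0$, the first four terms of (\ref{QV}) are the composition of these two operators, and $d_V^2=\delta_V^2=0$ there. Hence the left side of (\ref{QV}) is $Q(\phi,V)$.

Suppose that $Q(\phi,V)=0$ and $\phi\ne0$ at $(x_0,t_0)$. The function $u=\phi_0$ is the normalized trace of left multiplication by $\phi$. So $u\ge0$ and $u(x_0,t_0)>0$. By the strong maximum principle, $u>0$ on $M\times(t_1,t_0]$ for some $t_1<t_0$. Put $w=\log u$ and $q=\Delta w+\frac n{2t}$. The degree zero part of $Q(\phi,V)$ is $u(q+|V+\nabla w|^2)$. Hence $q\ge0$ and $q(x_0,t_0)=0$. Bochner's formula gives
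$$
\left(\frac{\p}{\p t}-\Delta\right)q-2\langle\nabla w,\nabla q\rangle+\frac2tq=2\left|\nabla^2w+\frac g{2t}\right|^2+2\Ric(\nabla w,\nabla w).
$$
By the strong maximum principle, $q=0$ on $M\times(t_1,t_0]$, and so $\nabla^2(-2tw)=g$. A complete manifold carrying a function whose Hessian is $g$ is Euclidean.
\end{proof}

On $\R^n$, let $\phi=(4\pi t)^{-n/2}e^{-|x|^2/4t}X$ with $X\ge0$ constant, and let $V=\frac x{2t}$. Then $D\phi=-V\cdot\phi$, $\Db\phi=-\phi\cdot V$ and $D\Db\phi=V\cdot\phi\cdot V-\frac1{2t}\Lambda\phi$. So $Q(\phi,V)=0$ at every point, and the estimate is sharp.

In the next three corollaries $M$ is complete and $\Rm\ge0$.

\begin{corollary}\label{cor-dom}
Let a real $p$-form $\omega$ and a positive function $u$ solve (\ref{heat}) on $M\times(0,T)$, with $\|\omega\|\le u$. Then at each point, with $V$ the value of $-\nabla\log u$ there,
$$
\left\|\left(d_V\delta_V-\delta_Vd_V+\frac{n-2p}{2t}\right)\omega\right\|\le u_t-\frac{|\nabla u|^2}{u}+\frac n{2t}u .
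$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm1} to the two forms $u\pm(\sqrt{-1})^{p(p-1)/2}\omega$.
\end{proof}

On a closed manifold, Proposition \ref{pos} shows that $\|\omega\|\le u$ need only hold initially. So the corollary applies to every smooth initial $p$-form.

\begin{corollary}\label{cor-cocl}
Let $\phi\ge0$ solve (\ref{heat}) on $M\times(0,T)$, with $\delta\phi=0$ and $\phi_p=0$ for odd $p$. Wherever $\phi$ is invertible,
$$
\frac{\p\phi}{\p t}+\sum_p\frac{n-2p}{2t}\,\phi_p\ \ge\ d\phi\cdot\phi^{-1}\cdot d\phi .
$$
Moreover $\phi(x,t_1)\le\sum_p(t_2/t_1)^{\frac n2-p}\phi_p(x,t_2)$ for all $x$ and $0<t_1<t_2<T$.
\end{corollary}

\begin{proof}
By (\ref{ops}), $D\phi=\Db\phi=d\phi$ and $D\Db\phi=-\delta d\phi=\frac{\p\phi}{\p t}$. The first claim follows by taking the Schur complement in (\ref{matrix}). For the second, note that $e^{s\Lambda}$ preserves nonnegativity when $s\ge0$, because $\Lambda$ does. So for $t\ge t_1$,
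$$\frac{\p}{\p t}\left((t/t_1)^{\Lambda/2}\phi\right)=(t/t_1)^{\Lambda/2}\left(D\Db\phi+\tfrac1{2t}\Lambda\phi\right)\ge0 .$$
Integrating from $t_1$ to $t_2$ completes the proof.
\end{proof}

\begin{corollary}\label{cor-anc}
If $\phi\ge0$ solves (\ref{heat}) on $M\times(-\infty,T)$, then $(D^j\Db^k\phi)_{0\le j,k\le N}\ge0$ for all $N$. If in addition $\phi$ is even and coclosed, then $\frac{\p^k\phi}{\p t^k}\ge0$ for all $k$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm2} with time origin $t-s$. Then $\Psi_{jk}$ is a polynomial in $s$, equal to $\frac{(2s)^{j+k}}{j!\,k!}D^j\Db^k\phi$ plus terms of lower degree. Rescale the rows and columns and let $s\to\infty$. For even coclosed $\phi$, the diagonal entries of the limit are the time derivatives of $\phi$.
\end{proof}

For functions, the last statement is due to Lin and Zhang \cite{LZ}.

\begin{remark}\label{rem-K}\rm
We indicate the relation with the K\"ahler estimates; it is not used below. On a K\"ahler manifold there is a parallel isomorphism of $\A$ with $\operatorname{End}(\bigoplus_p\wedge^{p,0})$. Under it, a $(p,p)$-form with positive semi-definite coefficient matrix $(\phi_{I\bar J})$ becomes a nonnegative element. Up to normalization, $D$ splits into $\p$ and $\p^*$, and our $\Lambda$ splits into the Lefschetz operator and its adjoint. Compressing (\ref{matrix}) to $\wedge^{p,0}\oplus\wedge^{p-1,0}$ gives the expression in Theorem 1.1 of \cite{NN}. Compressing it to $\wedge^{p,0}\oplus\wedge^{p+1,0}$ gives the dual expression, which for $p=0$ is that of \cite{CN}.
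\end{remark}

\section{Estimates of all orders under nonnegative Ricci curvature}

Let $\tau$ be the $*$-automorphism of $\A$ which equals $(-1)^p$ on $p$-forms. Let $\mathcal Z$ be the space of forms $u+\alpha$, where $u$ is a function and $\alpha$ is a closed $1$-form. By (\ref{ops}), on $\mathcal Z$ we have
\begin{equation}\label{onZ}
D(u+\alpha)=\Db(u+\alpha)=du-\delta\alpha,\qquad\Lambda=1+(n-1)\tau .
\end{equation}
In particular $\mathcal Z$ is invariant under $D$, $\Db$ and $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm3} for closed $M$]
Since $\alpha\cdot\alpha=|\alpha|^2$, we have $\phi\ge0$. Define
$$\K_1(X)=\tfrac12R_{ij}\,e_i\,\tau(X)\,e_j .$$
This map is completely positive when $\Ric\ge0$, and $\K_1(1)=\frac R2$. For a $1$-form $\beta$, the relation $e_i\beta=2\beta_i-\beta e_i$ gives $\K_1(\beta)=\frac R2\beta-\Ric(\beta)$. By Bochner's formula, $\K-\frac R4$ and $\K_1-\frac R2$ therefore agree in degrees $0$ and $1$.

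All entries of $\Psi$ lie in $\mathcal Z$. So (\ref{evolPsi}) can be rewritten as $\Box_A\Psi=\K_1(\Psi)-\frac R2\Psi$. Now argue as for Theorem \ref{thm2}, with $\cP=\K_1$ and $B=-\frac R4$.
\end{proof}

For $\phi=u$ the series (\ref{gen}) can be summed. By (\ref{onZ}) its exponent is $2t(ab+Y)$, where $Y=(a+b)D+(n-1)ab\,\tau$. As $\tau$ and $D$ anticommute,
$$Y^2=\rho^2\doteqdot(a+b)^2D^2+(n-1)^2a^2b^2 .$$
Hence
$$
\sum\Psi_{jk}\,a^jb^k=e^{2tab}\left(\cosh(2t\rho)\,u+\frac{\sinh(2t\rho)}{\rho}\big((n-1)ab\,u+(a+b)\,du\big)\right).
$$
Only even powers of $\rho$ occur, and $D^{2m}u=\frac{\p^mu}{\p t^m}$. The coefficients of $a^2$, $b^2$ and $a^2b^2$ are
$$
\Psi_{20}=\Psi_{02}=2t^2u_t,\qquad
\Psi_{22}=4t^4\left(u_{tt}+\frac{2(n+2)}{3t}u_t+\frac{n^2}{2t^2}u\right).
$$
The inequality $\Psi_{00}\Psi_{22}\ge\Psi_{20}^2$ is exactly (\ref{second}).

\section{Monotonicity of the heat traces}

In this section $M$ is closed and oriented, with $\Rm\ge0$. For $I=\{i_1<\dots<i_j\}$ put $e_I=e_{i_1}\cdots e_{i_j}$. Define the completely positive maps
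$$\Lambda_j(X)=\sum_{|I|=j}e_I^*Xe_I .$$
Thus $\Lambda_1=\Lambda$, and $\Lambda_j=0$ for $j>n$. When $|I|$ is even, $e_I^*e_Je_I=(-1)^{|I\cap J|}e_J$. So $\Lambda_{2l}$ acts on $p$-forms as the coefficient of $z^{2l}$ in $(1-z)^p(1+z)^{n-p}$. Put
$$W_l(t)=2^{-n}\Tr\left(\Lambda_{2l}\,e^{-t\Delta_d}\right).$$
Using $\Theta_p=\Theta_{n-p}$, and then (\ref{gamma}) with $y=\frac{1-z}{1+z}$, we obtain
$$
\sum_lW_l\,z^{2l}=2^{-n}\sum_p\Theta_p(1-z)^p(1+z)^{n-p}=\sum_k\gamma_k\left(\frac{z^2-1}{4}\right)^k .
$$
Therefore
\begin{equation}\label{gW}
\gamma_k=4^k\sum_{l\ge k}\binom lkW_l .
\end{equation}

\begin{lemma}\label{Wl}
For every $l$ we have $W_l\ge0$ and
$$W_l'+\frac{n-2l}{2t}W_l+\frac{l+1}{t}W_{l+1}\ge0 .$$
\end{lemma}

\begin{proof}
First, a completely positive map $F$ of a fiber of $\A$ has $\tr F\ge0$. Indeed the matrix $(e_I^*e_J)_{I,J}$ is nonnegative, hence so is the element $\sum_{I,J}e_IF(e_I^*e_J)e_J^*$. The degree zero part of this element is $2^n\tr F$.

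Let $H_t(x,y):\A_y\to\A_x$ be the heat kernel, and let $X\in\A_y\otimes M_r(\C)$ be nonnegative. Approximate the Dirac mass at $y$ with value $X$ by smooth nonnegative sections. Proposition \ref{pos} then shows that $H_t(\cdot,y)X$ is a nonnegative solution, so it satisfies (\ref{matrix}). Hence the kernels of $e^{-t\Delta_d}$ and of $(D\Db+\frac1{2t}\Lambda)e^{-t\Delta_d}$ are completely positive. Composing with $\Lambda_j$ and integrating over the diagonal, we get $W_l\ge0$ and
\begin{equation}\label{trace}
\Tr\left(\Lambda_{2l+1}\Big(D\Db+\frac1{2t}\Lambda\Big)e^{-t\Delta_d}\right)\ge0 .
\end{equation}

We evaluate the two terms. Separating the cases $i\in I$ and $i\notin I$ gives
$$\Lambda_{2l+1}\Lambda=(n-2l)\Lambda_{2l}+(2l+2)\Lambda_{2l+2}.$$
For odd $|I|$, the vector $e_i$ commutes with $e_I$ if $i\in I$ and anticommutes with it otherwise. For even $|I|$ the reverse holds. Hence, for fixed $i$,
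$$
\Lambda_{2l+1}(e_iX)+e_i\Lambda_{2l+1}(X)=2\sum_{|J|=2l,\ i\notin J}e_J^*Xe_Je_i=\Lambda_{2l}(Xe_i)+\Lambda_{2l}(X)e_i .
$$
It follows that $\Lambda_{2l+1}D+D\Lambda_{2l+1}=\Lambda_{2l}\Db+\Db\Lambda_{2l}$. Compose this with the smoothing operator $\Db e^{-t\Delta_d}$, which commutes with $D$ and $\Db$, and take traces. The result is
$$
\Tr\left(\Lambda_{2l+1}D\Db\,e^{-t\Delta_d}\right)=\Tr\left(\Lambda_{2l}\Db^2e^{-t\Delta_d}\right)=2^nW_l' .
$$
Substituting in (\ref{trace}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By (\ref{gW}), $\gamma_k\ge0$. Multiply the differential inequality of Lemma \ref{Wl} by $4^k\binom lk$ and sum over $l$. Since $l\binom{l-1}k=(l-k)\binom lk$, this gives
$$\gamma_k'+\frac{n-2k}{2t}\gamma_k\ge0 ,$$
which is the monotonicity.

It remains to find the limit as $t\to0$. We have $-\Delta_d=\Delta+E$ with $E=\K-\frac R4$. Recall from \cite{Gi} that $H_t(x,x)\sim(4\pi t)^{-n/2}\sum_mt^mU_m(x)$. Here $U_m$ is a universal polynomial in $E$, the curvature of $\A$, the Riemann tensor and their covariant derivatives. It is homogeneous of weight $2m$, where each of these three tensors has weight $2$ and each derivative adds $1$. Its only term with $m$ factors $E$ is $E^m/m!$.

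Assign the degree $|I|+|J|$ to the map $X\mapsto e_IXe_J^*$, for $|I|$ and $|J|$ even. Then $E$ and its derivatives have degree at most $4$. The curvature $[\Omega_{ij},\cdot\,]$ and its derivatives have degree at most $2$. So $U_m=\K^m/m!$ up to terms of degree less than $4m$.

For such $I$ and $J$, the trace of $X\mapsto\Lambda_{2l}(e_IXe_J^*)$ is $2^n$ if $I=J$ and $|I|=2l$, and is zero otherwise. Thus $\tr(\Lambda_{2l}U_m)=0$ for $m<l$. The part of $\K^l$ of degree $4l$ is
$$
X\mapsto8^{-l}R_{i_1i_2j_1j_2}\cdots R_{i_{2l-1}i_{2l}j_{2l-1}j_{2l}}\,(e_{i_1}\wedge\dots\wedge e_{i_{2l}})\,X\,(e_{j_1}\wedge\dots\wedge e_{j_{2l}})^* .
$$
Hence $2^{-n}\tr(\Lambda_{2l}U_l)=L_l/(4^l\,l!)$, and
$$
W_l(t)=(4\pi t)^{-n/2}\left(\frac{t^l}{4^l\,l!}\int_ML_l\,d\mu+O(t^{l+1})\right).
$$
Now (\ref{gW}) gives the stated limit.
\end{proof}

\section{An estimate along the Ricci flow}

Let $g(t)$ be a Ricci flow. On vector fields $\nabla_tY=\frac{\p Y}{\p t}-\Ric(Y)$, and the Clifford product is parallel for $\nabla_t$. Put
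$$
P_{kli}=\nabla_kR_{li}-\nabla_lR_{ki},\qquad \cM_{ij}=\nabla_kP_{kij}+R_{ikjl}R_{kl}.
$$
Hamilton's theorem \cite{H1} states that on a complete flow with bounded curvature and $\Rm\ge0$,
\begin{equation}\label{ham}
\Big(\cM_{ij}+\frac{R_{ij}}{2t}\Big)W_iW_j+2P_{kli}U_{kl}W_i+R_{ijkl}U_{ij}U_{kl}\ge0
\end{equation}
for all vectors $W$ and $2$-forms $U$. On an ancient flow the term $\frac{R_{ij}}{2t}$ can be dropped, by sending the initial time to $-\infty$. We write
$$
\cL=\nabla_t+\Delta_d-\frac R4=\nabla_t-\Delta-\K,\qquad\rho_i=R_{ij}e_j,\qquad\Pi_i=\frac14P_{kli}e_ke_l .
$$

\begin{lemma}\label{rf}
If $\cL\phi=0$, then
\begin{align}
\cL D\phi&=\rho_j\nabla_j\phi+e_i\phi\,\Pi_i^*,\qquad
\cL\Db\phi=\nabla_j\phi\,\rho_j+\Pi_i\phi\,e_i,\label{rf1}\\
\cL\Big(D\Db\phi+\frac12R_{ij}e_i\phi e_j\Big)&=\rho_j\nabla_j\Db\phi+(\nabla_jD\phi)\rho_j+\frac12\rho_j\phi\rho_j\label{rf2}\\
&\quad+e_i(\Db\phi)\Pi_i^*+\Pi_i(D\phi)e_i+\frac12\cM_{ij}e_i\phi e_j .\nonumber
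\end{align}
\end{lemma}

\begin{proof}
The variation of the Levi-Civita connection gives
$$[\nabla_t,\nabla_i]\psi=R_{ij}\nabla_j\psi+[\Pi_i,\psi]$$
for any form $\psi$. By (\ref{triple}) and the contracted Bianchi identity, $e_i\Pi_i=-\frac14dR$. This cancels the commutator of $-\frac R4$ with $D$, so
\begin{equation}\label{comm}
[\cL,D]\psi=\rho_j\nabla_j\psi+e_i\psi\,\Pi_i^* .
\end{equation}
This formula and its adjoint give (\ref{rf1}). Taking $\psi=\Db\phi$ in (\ref{comm}) gives
\begin{equation}\label{s1}
\cL D\Db\phi=\rho_j\nabla_j\Db\phi+e_i(\Db\phi)\Pi_i^*+D(\nabla_j\phi\,\rho_j)+D(\Pi_i\phi\,e_i).
\end{equation}
Commuting derivatives and using (\ref{contr}), we find
\begin{equation}\label{s2}
D(\nabla_j\phi\,\rho_j)=(\nabla_jD\phi)\rho_j+\frac12\rho_j\phi\rho_j+e_k\phi\,\Omega_{kj}^*\rho_j+(\nabla_lR_{ki})\,e_l(\nabla_k\phi)e_i .
\end{equation}
Since $[\Pi_i,e_k]=P_{lki}e_l$, we also have
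\begin{equation}\label{s3}
D(\Pi_i\phi\,e_i)=\Pi_i(D\phi)e_i-P_{lki}\,e_l(\nabla_k\phi)e_i+(e_k\nabla_k\Pi_i)\phi\,e_i .
\end{equation}
Next, commuting $e_l$ and $e_i$ past the two factors of $\K$ gives
$$
\K(e_l\phi e_i)=e_l\K(\phi)e_i+2e_k\phi\,\Omega_{kl}^*e_i+2e_l\Omega_{ki}\phi\,e_k+2R_{mlki}\,e_m\phi e_k .
$$
Combining this with $(\nabla_t-\Delta)R_{mk}=2R_{mlki}R_{li}$, we get
\begin{equation}\label{s4}
\cL\Big(\frac12R_{li}e_l\phi e_i\Big)=-(\nabla_kR_{li})\,e_l(\nabla_k\phi)e_i-e_k\phi\,\Omega_{kj}^*\rho_j-\rho_j\Omega_{ij}\phi\,e_i .
\end{equation}
In the sum of (\ref{s2}), (\ref{s3}) and (\ref{s4}), the terms of type $\nabla\Ric*\nabla\phi$ cancel. So do the two terms containing $\Omega_{kj}^*$. By (\ref{s1}), formula (\ref{rf2}) thus reduces to
$$e_k\nabla_k\Pi_i-\rho_j\Omega_{ij}=\frac12\cM_{li}e_l .$$
Expand the left side by (\ref{triple}). Its $1$-form part is $\frac12(\nabla_kP_{kli}+R_{ijlk}R_{jk})e_l$, as required. By the Ricci and Bianchi identities, the $3$-form part of $e_k\nabla_k\Pi_i$ is
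$$
\frac14[\nabla_k,\nabla_l]R_{mi}\;e_k\wedge e_l\wedge e_m=\frac14R_{ijkl}R_{jm}\;e_m\wedge e_k\wedge e_l .
$$
This is also the $3$-form part of $\rho_j\Omega_{ij}$, so the two cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5} for closed $M$]
Fix $t_1>0$ and let $s=t-t_1$. Put $c=\frac1{2s}+\sqrt{\frac\kappa{8s}}$, or $c=\frac1{2s}$ in the ancient case. Then $c'+2c^2\ge\frac\kappa{4s}$ in the first case, and $c'+2c^2=0$ in the second. Define
$$
\Phi=\begin{pmatrix}\phi&\Db\phi\\ D\phi&D\Db\phi+\frac12R_{ij}e_i\phi e_j+c\Lambda\phi\end{pmatrix},\quad
S=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
Let $A_i=(\frac12\rho_i+ce_i)S$, $Y_i=e_iS$ and $X_{kl}=\frac12e_k\wedge e_l$. The operator $\cL$ commutes with $\Lambda$. Comparing entries, we see from Lemma \ref{rf} that
$$\Box_A\Phi=\cP(\Phi)-2c\,(J\Phi+\Phi J),$$
where
\begin{align*}
2\cP(\Phi)&=R_{ijkl}X_{ij}\Phi X_{kl}^*+P_{kli}\left(Y_i\Phi X_{kl}^*+X_{kl}\Phi Y_i^*\right)\\
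&\quad+\left(\cM_{ij}+2(c'+2c^2)\delta_{ij}\right)Y_i\Phi Y_j^* .
\end{align*}
By (\ref{ham}) and the choice of $c$, the symmetric matrix of coefficients in this expression is nonnegative. Diagonalizing it shows that $\cP$ is completely positive.

Now let $G=\operatorname{diag}(1,s)$ and $\Psi=G\Phi G$. Then $\Psi$ is continuous up to $s=0$, where it equals $\operatorname{diag}(\phi,0)\ge0$. It satisfies (\ref{twisted}) with $A_i$ and $Y_i$ replaced by $sA_i$ and $sY_i$, and with $B=(\frac1s-2c)J\le0$. Both $sc$ and $s^2(c'+2c^2)$ are bounded, so Lemma \ref{mp} applies and $\Phi\ge0$. Let $t_1\to0$, and multiply by $(V,1)$ and its adjoint as in Section 3.
\end{proof}

For a bounded positive solution of $u_t=\Delta u+\frac R4u$ on an ancient flow, the theorem reads
$$\Delta\log u+\frac R2+\frac n{2t}\ge0 .$$
The coefficient of $R$ cannot be lowered. Indeed, take a steady soliton with $\Ric=\nabla^2f$, $R+|\nabla f|^2=1$ and $f$ bounded below, such as the cigar. Then $u=e^{-f/2-t/4}$ is a solution for all time, and $\Delta\log u+\frac R2=0$.

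\section{Complete noncompact manifolds}

Compactness entered the proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm5} only through Lemma \ref{mp}. Fix $o\in M$ and let $r(x)=d(o,x)$.

\begin{lemma}\label{mp2}
Lemma \ref{mp} holds on a complete manifold in each of the following cases.

(i) The metric is fixed, $\Ric\ge0$, and $|\Psi|\le Ce^{Cr^2}$ for some $C$.

(ii) The metric is a Ricci flow whose curvature and all its derivatives are bounded, and $\Psi$ is bounded.
\end{lemma}

\begin{proof}
We need a function $f$ satisfying (\ref{barrier}) such that $|\Psi|/f\to0$ at infinity, uniformly in time. If $\Psi+\epsilon f$ then fails to be positive definite, it first does so at some point, and the earlier argument applies.

In case (i) choose $\eta>0$ with $16\eta C<1$. For $0\le t\le\eta$ let $f=e^w$, where
$$w=\frac{r^2}{8(2\eta-t)}+\Big(7L+1+\frac n{4\eta}\Big)t .$$
Since $\Delta r^2\le2n$, we have $w_t-\Delta w-2|\nabla w|^2\ge7L+1$ off the cut locus of $o$. This gives (\ref{barrier}).

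If $x_0$ lies on the cut locus, we use Calabi's argument \cite{Ca}. Let $\gamma$ be a minimizing unit speed geodesic from $o$ to $x_0$, and replace $r$ by $\zeta+d(\gamma(\zeta),\cdot)$ with $\zeta>0$ small. The new function $f$ is smooth near $x_0$. It is not smaller than the old one and agrees with it at $x_0$, where it still satisfies (\ref{barrier}). So $\Psi\ge0$ up to time $\eta$, and finitely many repetitions reach time $T$.

In case (ii), Lemma 5.1 of \cite{H1} provides a function $f_0\ge1$ which tends to infinity and has uniformly bounded gradient and Hessian. Take $f=e^{\lambda t}f_0$ with $\lambda$ large.
\end{proof}

For a fixed metric, the growth condition in (i) follows from positivity.

\begin{lemma}\label{growth}
Let $\phi$ be as in Theorem \ref{thm2} or Theorem \ref{thm3}, and let $\omega$ be obtained from $\phi$ by applying $D$, $\Db$ and $\Lambda$ finitely many times. For each $[t_1,t_2]\subset(0,T)$ there is $C$ such that $|\omega|\le Ce^{Cr^2}$ on $M\times[t_1,t_2]$.
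\end{lemma}

\begin{proof}
Let $u$ be the trace of left multiplication by $\phi$. It is a nonnegative solution of the scalar heat equation, and $|\phi|\le Cu$ because $\phi\ge0$. For $t\le t_2<t_3<T$, the Harnack inequality of \cite{LY} gives
$$u(x,t)\le u(o,t_3)\Big(\frac{t_3}t\Big)^{n/2}\exp\Big(\frac{r^2(x)}{4(t_3-t)}\Big).$$
This proves the claim for $\omega=\phi$.

Each $\omega$ solves (\ref{heat}) and satisfies
\begin{equation}\label{sub}
\left(\frac{\p}{\p t}-\Delta\right)|\omega|^2\le-2|\nabla\omega|^2 .
\end{equation}
For Theorem \ref{thm2} this follows from Lemma \ref{weitz}. For Theorem \ref{thm3} it follows from Bochner's formula, since $\omega$ has degree at most one.

Write $Z_\ell=B(x,\ell)\times[t-\ell^2,t]$, where $4\ell^2<t$. Multiplying (\ref{sub}) by the square of a cut-off function and integrating, we get
$$\int_{Z_\ell}|\nabla\omega|^2\le\frac C{\ell^2}\int_{Z_{2\ell}}|\omega|^2 .$$
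The function $v=|D\omega|^2+|\Db\omega|^2$ is a subsolution of the heat equation by (\ref{sub}), and $v\le2n|\nabla\omega|^2$. When $\Ric\ge0$, the mean value inequality of Li and Tam \cite{LT} bounds $v(x,t)$ by $C(n)$ times the average of $v$ over $Z_\ell$. With volume doubling this gives
$$v(x,t)\le\frac{C(n)}{\ell^2}\sup_{Z_{2\ell}}|\omega|^2 .$$
Since $\Lambda$ is bounded, the lemma follows by induction on the number of operators applied to $\phi$.
\end{proof}

We can now finish the proofs. For Theorems \ref{thm2} and \ref{thm3}, form $\Psi$ with time origin $t_1>0$. By Lemma \ref{growth} it satisfies the growth condition of Lemma \ref{mp2}(i) on $[t_1,t_2]$, for every $t_2<T$. In both theorems $\cP(1)+2B=0$ and $\sum\|A_i\|^2\le n$, so no upper bound on the curvature is needed. Hence $\Psi\ge0$, and we let $t_1\to0$. Theorem \ref{thm1} and the corollaries follow as in Section 3.

For Theorem \ref{thm5}, the estimates of Shi \cite{Sh} bound all derivatives of the curvature away from $t=0$. Interior parabolic estimates then bound $\nabla\phi$ and $\nabla^2\phi$ on $M\times[t_1,T]$. So the section $\Psi$ of Section 6 is bounded, the hypotheses on $A$, $\cP$ and $B$ hold, and Lemma \ref{mp2}(ii) applies.

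\end{document}
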